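\documentclass[12pt,letterpaper]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\cp}{{\mathcal{P}}}
\newcommand{\cf}{{\mathcal{F}}}
\newcommand{\cx}{{\mathcal{X}}}
\newcommand{\ct}{{\mathcal{T}}}
\newcommand{\dist}{\operatorname{dist}}
\allowdisplaybreaks

\begin{document}

\title{Multi-Message Private Information Retrieval with Structured Demands: Entropy-Region Hardness and Nonlinear Schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In multi-message private information retrieval (MPIR), a user fetches $P$ out of $M$ independent messages from $N$ non-colluding replicated databases, and no database may learn which ones. We study the capacity when the requested set belongs to a public family of $P$-subsets. A general upper bound is known, and its tightness has been open. We show that this problem contains the characterization of the entropy region. For every matroid, we construct a family with $M=2P-1$ such that, for every $N\geq 2$, the capacity equals the known bound $\big(1+\frac{P-2}{PN}+\frac{1}{PN^2}\big)^{-1}$ if and only if the matroid is almost entropic. More precisely, the excess download is within explicit factors of the distance from the matroid to the entropy region. Three consequences follow, already for two databases. The known bound is not tight in general. Nonlinear schemes can achieve a strictly higher rate than all linear schemes, and than all schemes based on finite groups. No algorithm decides whether the capacity of a given family equals the bound. The achievable scheme turns an arbitrary joint distribution into a private scheme with zero error. The capacity of the complete family, for $P<\frac{M}{2}$ with $P\nmid M$, remains open.
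\end{abstract}

\section{Introduction}

Private information retrieval (PIR) \cite{Chor} lets a user read from several databases while hiding from each of them what is being read. When the messages are long, the natural measure of efficiency is the number of desired bits per downloaded bit, and its supremum is the capacity. Sun and Jafar \cite{SJ} found the capacity for one desired message and replicated databases. Their converse is a short recursion on conditional entropies, and their scheme is linear.

Banawan and Ulukus \cite{BU} asked what happens when the user wants $P$ of the $M$ messages at once. They extended the recursion to this MPIR problem, and matched it with linear schemes when $P\geq\frac{M}{2}$ and when $P$ divides $M$. Further linear schemes appear in \cite{WHS1,WHS2}. Issa and Heidarzadeh \cite{IH} allow the demand to range over an arbitrary public family of $P$-subsets, which they call private structured-subset retrieval. The family of all $P$-subsets gives the problem of \cite{BU}. They show that the recursion yields an upper bound for every family, attain it with a linear scheme for contiguous blocks \cite{IH2}, and leave its tightness open in general. The same bound was obtained earlier by Chen, Wang and Jafar \cite{CWJ} for PIR with dependent messages, a model that also covers private computation \cite{SJcomp}.

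These results raise three questions. Does the recursion always give the capacity? Are linear schemes always enough? Is there a formula, or at least an algorithm, for the capacity? Nonlinear PIR codes are known to reduce the storage overhead \cite{SJmulti,TSCstorage}, but they do not improve the rate in the solved cases above.

In network coding, the corresponding questions have negative answers. Linear codes are insufficient \cite{DFZ1}, and non-Shannon inequalities are needed \cite{DFZ2}. Chan and Grant \cite{CG} showed that the capacity problem is at least as hard as the characterization of the entropy region, and matroids have been encoded in index coding problems in \cite{ESG,BKL}. These reductions are the model for our result. They use a freely chosen network topology or side information, and neither is available here: every database stores everything, and the user starts with nothing. PIR also has an obstacle of its own. The databases must deliver different desired symbols under the same interference, whereas the interference of a nonlinear code usually depends on the values of the desired symbols.

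In this paper, we answer all three questions in the negative. To each matroid we associate a family of $P$-subsets of $2P-1$ messages. Its capacity meets the known bound exactly when the rank function of the matroid is a limit of entropy functions. This determines the capacity of an infinite class of families, some of which require nonlinear schemes. Combined with a theorem of Yashfe \cite{Yashfe}, it shows that the general problem is undecidable.

The scheme confines the nonlinearity to a group of \emph{key} messages. Each element of the matroid is a message, and it is masked by a function of the keys. These functions form an arbitrary code that approximates the matroid. The user removes exactly the masks that it needs by a hidden retrieval, in the style of \cite{Chor}, carried by undesired symbols that are downloaded anyway. The converse shows that, in any near-optimal scheme, the uncertainty about the messages left by a single answer is close to the rank function plus a modular term.

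We do not determine the capacity of the complete family in the cases left open in \cite{BU}, and our theorem does not say whether nonlinear schemes help there. It shows that no method can solve the problem for all families.

\section{Problem Formulation}

Each of $N\geq 2$ databases stores the messages $W_1,\dots,W_M$. The messages are independent and uniform on a finite alphabet, with $H(W_m)=L$ bits. For $S\subseteq[M]=\{1,\dots,M\}$, we write $W_S=(W_m)_{m\in S}$ and $\bar S=[M]\setminus S$. The user has a \emph{demand} $\cp$ in a public family $\cf$ of $P$-subsets of $[M]$.

The user sends a query $Q_n^{[\cp]}$ to database $n$, and the queries are jointly independent of the messages. The answer $A_n^{[\cp]}$ is a fixed function of $Q_n^{[\cp]}$ and $W_{[M]}$. The privacy constraint is that, for each $n$, the distribution of $Q_n^{[\cp]}$ is the same for all $\cp\in\cf$. Hence, the distribution of $(Q_n^{[\cp]},A_n^{[\cp]},W_{[M]})$ does not depend on $\cp$, and we drop the superscript when only one database is involved. The reliability constraint is
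\begin{align}
H\big(W_\cp\,\big|\,A_{1:N}^{[\cp]},Q_{1:N}^{[\cp]}\big)=0,\qquad \cp\in\cf. \label{reliability}
\end{align}
The normalized download cost of a scheme is
\begin{align}
D=\frac{1}{L}\sum_{n=1}^N H(A_n|Q_n).
\end{align}
Let $D^*(\cf)$ be the infimum of $D$ over all schemes and message sizes. The sum capacity is $C(\cf)=P/D^*(\cf)$. Our scheme has answers of fixed length, so the results also hold if the cost is measured by $\sum_n H(A_n)$, as in \cite{BU}, or by the number of downloaded bits. The known converse \cite{CWJ,IH} is
\begin{align}
D^*(\cf)\geq\max\sum_{j\geq 1}\frac{|\cp_j\setminus(\cp_1\cup\dots\cup\cp_{j-1})|}{N^{j-1}}, \label{known}
\end{align}
where the maximum is over all orderings $\cp_1,\cp_2,\dots$ of $\cf$.

We call a scheme a \emph{group scheme} if the message alphabet is a finite group $\mathbb{G}$ and, for each database and each query, the sets of message tuples with equal answers are the left cosets of a subgroup of $\mathbb{G}^M$. This class includes all scalar and vector linear schemes over finite fields, all schemes that are linear over modules, and time-sharing among them.

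For a finite set $E_0$, the \emph{entropy function} of finite random variables $(Y_k)_{k\in E_0}$ is the map $S\mapsto H(Y_S)$. Let $\overline{\Gamma^*}$ be the closure of the set of entropy functions on $E_0$. Its members are called \emph{almost entropic}. It is a convex cone \cite{ZY1}, so it contains every conditional entropy function $S\mapsto H(Y_S|Z)$. It also contains the modular functions $S\mapsto\sum_{k\in S}\alpha_k$ with $\alpha_k\geq 0$. We identify a matroid with its rank function $r$, and define
\begin{align}
\dist(r)=\inf_{f\in\overline{\Gamma^*}}\ \max_{S\subseteq E_0}|f(S)-r(S)|.
\end{align}
Thus, $r$ is almost entropic if and only if $\dist(r)=0$. We use three known facts.
\begin{enumerate}
\item[(F1)] \emph{Tightening} \cite[Theorem~1]{MC}. If $f$ is almost entropic, then so is
\begin{align}
f^{\rm ti}(S)=f(S)-\sum_{k\in S}\big[f(E_0)-f(E_0\setminus\{k\})\big]. \label{tight}
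\end{align}
\item[(F2)] \emph{Free expansion} \cite{Matus}. Every integer-valued polymatroid $f$ on $[t]$ determines a matroid $r$ on a disjoint union $S_1\cup\dots\cup S_t$, with $r(\bigcup_{i\in J}S_i)=f(J)$ for all $J\subseteq[t]$. This matroid is almost entropic if and only if $f$ is.
\item[(F3)] \emph{Undecidability} \cite{Yashfe}. No algorithm decides whether a given finite matroid is almost entropic.
\end{enumerate}

\section{Main Results and Discussions}

We first define the family. Let $r$ be a matroid of positive rank on $E_0$. Add a loop $\ell$ and a coloop, and denote the enlarged ground set by $E$ and its rank function again by $r$. Put $e=|E|\geq 3$ and $d=r(E)\geq 2$. The messages are indexed by the disjoint union of $E$, a set $K$ of $d$ \emph{keys}, a set $V$ of $d-1$ \emph{carriers}, a set $G$ of $e-1$ \emph{fillers}, and five further indices $a,b,c,c_1,c_2$. Fix $G'\subseteq G$ with $|G'|=2$. The family $\cf_r$ consists of the sets in Table~\ref{family}. Every demand has size $P$, where
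\begin{align}
P=e+d+2=|E_0|+r(E_0)+5,\qquad M=2e+2d+3=2P-1.
\end{align}

\begin{table}[h]
\centering
\caption{The demands in $\cf_r$.}
\label{family}
\begin{tabular}{|c|l|l|}
\hline
Type & Demand & Parameters\\
\hline
1 & $G\cup\{b,c,c_i\}\cup U$ & $i\in\{1,2\}$, $U\subseteq E$, $|U|=d$, $r(U)=d-1$\\
2 & $K\cup V\cup\{c_1,c_2\}\cup(E\setminus I)$ & $I\subseteq E$ independent, $|I|=d-1$\\
3 & $K\cup V\cup G'\cup\{a\}\cup(E\setminus B)$ & $B\subseteq E$ a basis\\
4 & $V\cup G'\cup\{a\}\cup E$ & none\\
\hline
\end{tabular}
\end{table}

With $\theta=1-\frac{1}{N}$, the right side of (\ref{known}) for this family is
\begin{align}
D_0=P+\frac{P-2}{N}+\frac{1}{N^2}=P+\frac{M-P-\theta}{N}. \label{D0}
\end{align}
To see this, note that no two demands cover all messages. Types 1 and 2 omit $a$, types 2, 3 and 4 omit $b$, and a demand of type 1 omits one of $c_1,c_2$, both of which are omitted by types 3 and 4. Hence, no ordering gives more than $D_0$. A demand of type 1 exists because of the loop. Following it by a demand of type 2 with $I\subseteq U$ leaves only $a$ uncovered, and type 4 then attains $D_0$.

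\begin{theorem}\label{thm1}
For every $N\geq 2$ and every matroid $r$ of positive rank,
\begin{align}
C(\cf_r)\leq\frac{1}{1+\frac{P-2}{PN}+\frac{1}{PN^2}},
\end{align}
with equality if and only if $r$ is almost entropic.
\end{theorem}

Theorem~\ref{thm1} follows from the next, quantitative, statement.

\begin{theorem}\label{thm2}
For every $N\geq 2$ and every matroid $r$ of positive rank,
\begin{align}
\frac{\dist(r)}{8NP^3}\leq D^*(\cf_r)-D_0\leq 12P\,\dist(r). \label{main}
\end{align}
\end{theorem}

The upper bound in (\ref{main}) is proved in Section~\ref{sec:ach}, and the lower bound in Section~\ref{sec:conv}. For comparison, the complete family with $M=2P-1$ has cost $P+\frac{P-1}{N}$ \cite{BU}. Theorem~\ref{thm1} decides whether the structure of $\cf_r$ saves a further $\frac{N-1}{N^2}$.

By (F2), the theorems extend to every integer-valued polymatroid. Since $\overline{\Gamma^*}$ is a closed cone with dense rational points, the capacities of the families $\cf_r$ determine the closure of the entropy region, for any number of variables and any fixed $N$.

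Every matroid that is representable over a finite field is almost entropic, so Theorem~\ref{thm1} gives the exact capacity of its family. In the other direction, every information inequality that $r$ violates improves on (\ref{known}).

\begin{corollary}\label{cor1}
There is a family with $M=33$ and $P=17$ for which (\ref{known}) is strict for every $N\geq 2$.
\end{corollary}

\begin{proof}
The V\'amos matroid has 8 elements and rank 4. It violates the Zhang--Yeung inequality \cite{ZY2,DFZ2}, so it is not almost entropic.
\end{proof}

The next corollary shows that nonlinear schemes are needed to achieve the capacity.

\begin{corollary}\label{cor2}
There is a family $\cf$ such that, for every $N\geq 2$, we have $D^*(\cf)=D_0$, while every group scheme, and in particular every linear scheme, has
\begin{align}
D\geq D_0+\frac{1}{40NP^2}.
\end{align}
\end{corollary}

\begin{proof}
Consider the Ingleton inequality
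\begin{align}
I(Y_1;Y_2)\leq I(Y_1;Y_2|Y_3)+I(Y_1;Y_2|Y_4)+I(Y_3;Y_4). \label{ingleton}
\end{align}
In terms of joint entropies it has ten terms with coefficients $\pm1$, and modular functions satisfy it with equality. It fails when $Y_3,Y_4$ are independent uniform bits, $Y_1=\min(Y_3,Y_4)$ and $Y_2=\max(Y_3,Y_4)$ \cite{MS}. The cone $\overline{\Gamma^*}$ on four elements has nonempty interior, so it contains a rational point, and hence an integer point, that violates (\ref{ingleton}). By (F2), there is an almost entropic matroid $r$ that violates (\ref{ingleton}) by at least 1 on four disjoint sets $S_1,\dots,S_4$. Take $\cf=\cf_r$. Then $D^*(\cf)=D_0$ by Theorem~\ref{thm1}.

Now consider a group scheme. Given one query, its answer, and the values of some of the messages, the message tuple is uniform on a coset of a subgroup $\Lambda\leq\mathbb{G}^M$. The entropy of $W_S$ is then $\log[\Lambda:\Lambda_S]$, where $\Lambda_S$ is the kernel of the projection of $\Lambda$ to the coordinates in $S$. This is the entropy of the coset $\xi\Lambda_S$, for $\xi$ uniform on $\Lambda$. Put $Y_i=\xi\Lambda_{S_i}$. Since the kernels are normal in $\Lambda$, the product $\Lambda_{S_1}\Lambda_{S_2}$ is a subgroup. The coset $Y_0=\xi\Lambda_{S_1}\Lambda_{S_2}$ is a function of $Y_1$, is also a function of $Y_2$, and has entropy $I(Y_1;Y_2)$. As in \cite{HRSV}, this implies (\ref{ingleton}), because
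\begin{align}
H(Y_0)\leq H(Y_0|Y_3)+H(Y_0|Y_4)+I(Y_3;Y_4)
\end{align}
and $H(Y_0|Y_i)\leq I(Y_1;Y_2|Y_i)$ for $i=3,4$.

The function $f_0$ of Lemma~\ref{recovery} below is a nonnegative combination of such entropy functions, so it satisfies (\ref{ingleton}) on $S_1,\dots,S_4$. By that lemma, it differs from $r$ plus a modular function by at most $4NP^2(D-D_0)$ on each set. Therefore, $10\cdot 4NP^2(D-D_0)\geq 1$.
\end{proof}

\begin{corollary}\label{cor3}
Fix any $N\geq 2$. No algorithm decides, given a family $\cf$ of $P$-subsets of $[2P-1]$, whether (\ref{known}) holds with equality.
\end{corollary}

\begin{proof}
The family $\cf_r$ is computable from $r$, and matroids of rank zero are almost entropic. The claim follows from Theorem~\ref{thm1} and (F3).
\end{proof}

In particular, the capacity is not the value of any finite linear program with rational coefficients that can be computed from $\cf$ and $N$. This holds whichever non-Shannon inequalities or auxiliary variables the program uses.

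We note that the tuples $W_\cp$, $\cp\in\cf$, may be regarded as dependent messages of equal entropy, one of which is to be retrieved. The three corollaries therefore apply to the dependent-message model of \cite{CWJ}. They also apply to private computation of vector-valued linear functions, even when each function merely selects coordinates. In contrast, private computation of a scalar linear combination has a closed-form capacity and a linear optimal scheme \cite{SJcomp}.

\section{Achievability Proof}\label{sec:ach}

In this section, we prove the upper bound in (\ref{main}). Downloading all messages from one database costs $M<2P$, which suffices if $\dist(r)\geq\frac14$. We therefore fix $\delta$ with $\dist(r)<\delta<\frac14$.

Besides the random function of \cite{Chor}, the scheme uses two known devices. One is a random index shifted across the databases, as in \cite{TSC}. The other is the removal of redundant answer symbols by generic linear combinations, as in \cite{SJmds,SJcomp}.

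\subsection{Motivating Example: One Carrier, $N=2$ Databases}

Let $\kappa\in\mathbb{F}_q^2$ be a pair of key symbols. Let $T_1,T_2,T_3:\mathbb{F}_q^2\to\mathbb{F}_q$ be functions, any two of which determine $\kappa$, such as the row, the column and the entry of a Latin square. Suppose that the user wants two symbols $w_1,w_1'$ of one message, and that $w_2,w_3,v$ and $\kappa$ are undesired. The user draws a uniformly random function $\phi:\mathbb{F}_q^2\to\mathbb{F}_q$, and sends $\phi$ to database 1 and $\phi+T_1$ to database 2. Each database sees a uniformly random function, and computes its column of Table~\ref{example}.

\begin{table}[h]
\centering
\caption{The symbols computed in the example.}
\label{example}
\begin{tabular}{|c|c|}
\hline
Database 1 & Database 2\\
\hline
$w_1+T_1(\kappa)$ & $w_1'+T_1(\kappa)$\\
$w_2+T_2(\kappa)$ & $w_2+T_2(\kappa)$\\
$w_3+T_3(\kappa)$ & $w_3+T_3(\kappa)$\\
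$v+\phi(\kappa)$ & $v+\phi(\kappa)+T_1(\kappa)$\\
\hline
\end{tabular}
\end{table}

The last row reveals $T_1(\kappa)$, and hence $w_1$ and $w_1'$. Two rows are repeated, so three generic linear combinations from each database convey the whole table. This takes six symbols, whereas sending $w_1,w_1',w_2,w_3,v,\kappa$ in the clear takes seven. The saving arises because the desired masks do not determine the key. The functions $T_k$ need no algebraic structure, since their argument is the same at both databases.

A demand that includes the key is served differently. One database reveals its key symbols, which exposes the undesired masked symbols. These then unmask the keys at the other databases, provided that their masks determine the key. The general scheme combines the two modes.

\subsection{Construction of the Masks}

The masks are obtained from a type class, following the standard passage from entropy functions to counting \cite{CY}. For a set $S$ of indices, write $T_S=(T_k)_{k\in S}$.

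\begin{lemma}[Masking Functions]\label{masks}
There are powers of two $p\leq q$, with $q$ arbitrarily large and $\frac{\log q}{\log p}$ arbitrarily close to $\frac{1+2\delta}{1-2\delta}$, a set $\cx\subseteq\mathbb{F}_q$ of size $p$, and functions $T_k:\cx^K\to\mathbb{F}_q$, $k\in E\cup\{a\}$, such that:
\begin{enumerate}
\item $T_B$ is injective for every basis $B$ of $E$;
\item $T_{I\cup\{a\}}$ is injective for every independent set $I\subseteq E$ of size $d-1$;
\item $T_U$ takes at most $q^{d-1}$ values for every $U\subseteq E$ of rank $d-1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose random variables $(Y_k)_{k\in E_0}$ with rational probabilities such that $|H(Y_S)-r(S)|<\delta$ for all $S\subseteq E_0$. Assign a constant to the loop and an independent uniform bit to the coloop. The same inequality then holds for all $S\subseteq E$.

Let $\lambda$ be a large multiple of the denominators, and let $\ct$ be the set of sequences of length $\lambda$ whose empirical distribution is that of $Y_E$. Regard each member of $\ct$ as a word with one coordinate, itself a sequence, for each $k\in E$. The projection $\ct_S$ to the coordinates in $S$ is the type class of $Y_S$. Hence, for large $\lambda$,
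\begin{align}
2^{\lambda(r(S)-\delta)}\leq|\ct_S|\leq 2^{\lambda(r(S)+\delta)},\qquad S\subseteq E. \label{types}
\end{align}
Permuting the $\lambda$ positions shows that all fibers of this projection have the same size. Thus, a word agrees on $S$ with at most $2^{\lambda(d-r(S)+2\delta)}$ words, itself included. Set
\begin{align}
p=2^{\lfloor\lambda(1-2\delta)\rfloor-e},\qquad q=2^{\lceil\lambda(1+2\delta)\rceil+e}.
\end{align}

A word agrees on some basis with at most $2^{e+2\lambda\delta}$ words. Greedy selection therefore gives at least $2^{\lambda(d-3\delta)-e}$ words, no two of which agree on any basis. This number is at least $p^d$, because $d\geq 2$. Take any $\cx\subseteq\mathbb{F}_q$ of size $p$, and index $p^d$ of the selected words by $\cx^K$. For $k\in E$, let $T_k$ be the $k$th coordinate of the word, relabeled injectively in $\mathbb{F}_q$. This is possible since $|\ct_{\{k\}}|\leq q$. Property 1 holds by construction. Property 3 follows from (\ref{types}), since $2^{\lambda(d-1+\delta)}\leq q^{d-1}$.

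A word agrees on some independent set of size $d-1$ with at most $2^{e+\lambda(1+2\delta)}\leq q$ words, itself included. Hence, the words can be colored greedily with the elements of $\mathbb{F}_q$ so that distinct words that agree on such a set receive different colors. Let $T_a$ be the color. This gives property 2.
\end{proof}

By property 3, for each $U$ of rank $d-1$ there is a function $\tau_U:\cx^K\to\mathbb{F}_q^V$ whose value determines the value of $T_U$.

\subsection{General Achievable Scheme}

Index the databases by $\mathbb{Z}_N$. Each message consists of $N^3$ independent uniform symbols from $\cx$. They are divided among $N^2$ \emph{stages} $(\sigma,\nu)\in\mathbb{Z}_N^2$, and the $N$ symbols of a message in one stage are indexed by $\mathbb{Z}_N$. Thus, $L=N^3\log p$.

\begin{enumerate}
\item \textit{Form of a query:} A query contains three \emph{switches} $s=(s_K,s_b,s_c)\in\mathbb{Z}_N^3$. For each stage, it also contains an index vector $j\in\mathbb{Z}_N^M$ and a function $\phi:\cx^K\to\mathbb{F}_q^V$. For $X\in\{K,b,c\}$, switch $X$ is \emph{open} in stage $(\sigma,\nu)$ if $s_X=\sigma$, and \emph{closed} otherwise.

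\item \textit{Raw symbols:} In each stage, let $x_m$ be symbol $j_m$ of message $m$. The database computes $M$ raw symbols in $\mathbb{F}_q$:
\begin{align}
y_k&=x_k+T_k(x_K),\qquad k\in E,\\
y_a&=x_a+T_a(x_K)+x_b,\\
y_V&=x_V+\phi(x_K),\\
y_{c_i}&=x_{c_i}+x_c,\qquad i=1,2,\\
y_G&=x_G,\\
y_X&=\begin{cases}x_X,&\text{if switch $X$ is open,}\\ 0,&\text{otherwise,}\end{cases}\qquad X\in\{K,b,c\}.
\end{align}

\item \textit{Answer:} Database $n$ multiplies its vector of $N^2M$ raw symbols by a public matrix $\mathbf{G}_n$ with $R=N^2D_0$ rows, and returns the product. By (\ref{D0}), $R$ is an integer. The matrices are chosen in Lemma~\ref{compression}.

\item \textit{Generation of the queries:} The user draws one query uniformly from all possible queries. One switch is \emph{frozen}: it is $K$ for demands of type 1, $b$ for type 2, and $c$ for types 3 and 4. Database $n$ receives the drawn query with the following changes.
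\begin{enumerate}
\item The two switches that are not frozen are increased by $n$.
\item In every stage, $j_m$ is increased by $n$ for each $m\in\cp$.
\item If the demand has type 1, then in each stage $(\sigma,\nu)$ in which switch $K$ is closed, database $\nu+1$ receives $\phi+\tau_U$ in place of $\phi$.
\end{enumerate}
\end{enumerate}

In each stage, the databases use the same symbol of every undesired message, and together they use all $N$ symbols of every desired message. Each switch that is not frozen is open at exactly one database. The frozen switch is open at all databases or at none.

\subsection{Decodability, Privacy, and Calculation of the Achievable Rate}

For each demand and each $n$, the changes in step 4 are a bijection of the set of queries. Hence, the query of database $n$ is uniform for every demand, and the scheme is private. Decoding has two parts. The user first recovers all raw symbols, and then the desired messages.

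\begin{lemma}[Compression]\label{compression}
If $q$ is larger than a constant depending only on $r$ and $N$, there are matrices $\mathbf{G}_n$ over $\mathbb{F}_q$ such that, for every demand and every drawn query, the answers determine all raw symbols of all databases.
\end{lemma}

\begin{proof}
Fix the demand and the drawn switches. Define a set $O$ of positions by
\begin{align}
O=\begin{cases}
U\cup G\cup\{a,c_1,c_2\},&\text{for type 1,}\\
E\cup V\cup\{a,c_1,c_2\},&\text{for type 2,}\\
E\cup V\cup G'\cup\{a\},&\text{for types 3 and 4.}
\end{cases}
\end{align}
In each case $|O|=P$. Call a position \emph{shared} if it is outside $O$ and does not belong to a switch that is not frozen. The shared positions are $(E\setminus U)\cup V\cup K$ for type 1, $G\cup\{b\}$ for type 2, and $(G\setminus G')\cup\{c,c_1,c_2\}$ for types 3 and 4. Their raw symbols involve only undesired messages. They are therefore equal at all databases, except for the symbols $y_V$ modified in step 4(c).

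In stage $(\sigma,\nu)$, we select the following raw symbols:
\begin{enumerate}
\item the positions in $O$, from every database;
\item for each switch $X$ that is not frozen, $y_X$ from the database at which it is open;
\item the shared positions from database $\nu$, omitting those of the frozen switch if it is closed;
\item if step 4(c) applies, $y_V$ from database $\nu+1$.
\end{enumerate}
Every raw symbol is either zero or a copy of a selected symbol, in a pattern that depends only on the demand and the drawn switches.

If the frozen switch is open, the stage has $NP+M-P$ selected symbols. If it is closed, the stage has exactly one fewer. For types 2, 3 and 4, one position is omitted. For type 1, the $d$ key positions are omitted and $d-1$ carrier positions are added. The frozen switch is closed in a fraction $\theta$ of the stages, so the total number of selected symbols is
\begin{align}
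N^2(NP+M-P-\theta)=N^3D_0=NR.
\end{align}
Each database contributes equally to each of the four items. For item 2, this is because each switch is open at each database in exactly $N$ stages. For items 3 and 4, it is because the state of the frozen switch depends only on $\sigma$, while $\nu$ ranges over $\mathbb{Z}_N$. Hence, exactly $R$ symbols are selected from each database.

The $NR$ answer symbols are obtained from the $NR$ selected symbols by a square matrix, whose determinant is a polynomial of degree at most $NR$ in the entries of the $\mathbf{G}_n$. This polynomial is nonzero: if each $\mathbf{G}_n$ simply picks out the symbols selected from database $n$, the square matrix is a permutation matrix. The product of these polynomials over all demands and all switch values has degree at most $|\cf_r|N^4R$. If $q$ exceeds this number, the product is nonzero at some point over $\mathbb{F}_q$. This point gives the required matrices.
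\end{proof}

We now decode one stage from its raw symbols. Desired filler symbols are read directly.

\textit{Type 1.} The keys are undesired, so $x_K$ is common to all databases. If switch $K$ is open, $x_K$ is revealed. Otherwise, the difference of $y_V$ at databases $\nu+1$ and $\nu$ is $\tau_U(x_K)$. In both cases the user learns $T_U(x_K)$, and hence $x_U$ at every database. The database at which switch $b$ is open reveals its own $x_b$, and so the common value $x_a+T_a(x_K)$. This gives $x_b$ at every database. The database at which switch $c$ is open similarly reveals the common undesired symbol $x_{c_{3-i}}$. This gives $x_c$, and then $x_{c_i}$, at every database.

\textit{Type 2.} The common symbol $x_c$ is revealed by one database, which gives $x_{c_1}$ and $x_{c_2}$ everywhere. The database at which switch $K$ is open reveals its own $x_K$, and so the common values $x_I$ and $x_a+x_b$. Subtracting these gives $T_{I\cup\{a\}}(x_K)$ at every database. By property 2 of Lemma~\ref{masks}, this determines $x_K$ at every database, and then $x_V$ and $x_{E\setminus I}$.

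\textit{Type 3.} The common symbol $x_b$ is revealed by one database. The database at which switch $K$ is open reveals its own $x_K$, and so the common value $x_B$. This gives $T_B(x_K)$ at every database. By property 1, it determines $x_K$, and then $x_V$, $x_a$ and $x_{E\setminus B}$.

\textit{Type 4.} Both $x_K$ and $x_b$ are common, and each is revealed by one database. Removing them gives $x_V$, $x_a$ and $x_E$ everywhere.

The user thus obtains every symbol of every desired message with zero error. The download is $NR\log q=N^3D_0\log q$ bits, so $D\leq D_0\frac{\log q}{\log p}$. By Lemma~\ref{masks},
\begin{align}
D^*(\cf_r)\leq D_0\,\frac{1+2\delta}{1-2\delta}\leq D_0(1+8\delta)\leq D_0+12P\delta,
\end{align}
where we used $\delta<\frac14$ and $D_0\leq\frac{3P}{2}$. Letting $\delta$ decrease to $\dist(r)$ proves the upper bound in (\ref{main}).

\section{Converse Proof}\label{sec:conv}

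In this section, we fix an arbitrary scheme for $\cf_r$ with cost $D$, and prove the lower bound in (\ref{main}). For $S\subseteq[M]$, define
\begin{align}
h(S)&=\frac{1}{L}\sum_{n=1}^N H(A_n|Q_n,W_{\bar S}),\\
f(S)&=\frac{1}{\theta L}\sum_{n=1}^N H(W_S|A_n,Q_n),\\
g(S)&=\frac{|\bar S|-h(\bar S)}{\theta}. \label{gdef}
\end{align}
By privacy, these functions do not depend on the demand. We have $h([M])=D$. The value $g(S)$ measures how much smaller the interference is, given $W_S$, than it would be if the remaining messages were sent uncoded.

\subsection{Bounds on the Interference}

The first lemma is the recursion behind \cite{SJ,BU,CWJ,IH}. We include its short proof.

\begin{lemma}[Recursion]\label{recursion}
For every $S\subseteq[M]$ and every demand $\cp$,
\begin{align}
h(S)\geq|S\cap\cp|+\frac{1}{N}\,h(S\setminus\cp).
\end{align}
\end{lemma}

\begin{proof}
Consider the queries and answers for the demand $\cp$. The answer $A_n$ is a function of $Q_n$ and the messages, and the messages are independent of $Q_{1:N}$. Hence, conditioning on $Q_{1:N}$ in place of $Q_n$ does not change the terms of $h$. Therefore,
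\begin{align}
Lh(S)&\geq H(A_{1:N}|Q_{1:N},W_{\bar S}) \label{r1}\\
&=|S\cap\cp|L+H(A_{1:N}|Q_{1:N},W_{\bar S\cup\cp}) \label{r2}\\
&\geq|S\cap\cp|L+\frac{L}{N}\,h(S\setminus\cp), \label{r3}
\end{align}
where (\ref{r1}) is subadditivity; (\ref{r2}) follows from (\ref{reliability}) and the independence of the messages; and (\ref{r3}) holds because a joint entropy is at least the average of the individual entropies.
\end{proof}

Put $\epsilon=\frac{N}{\theta}(D-D_0)$. By (\ref{known}), $\epsilon\geq 0$. Since $\theta\geq\frac12$, we have $\epsilon\leq 2N(D-D_0)$.

\begin{lemma}[Interference Bounds]\label{bounds}
The function $g$ has the following properties.
\begin{enumerate}
\item $f(S)=N|S|+g(\emptyset)-g(S)$. In particular, $g$ is supermodular.
\item $g(\cp)\geq 1-\epsilon$ for every demand $\cp$.
\item If $\cp$ is a demand and $\bar S\setminus\cp\subseteq E\cup\{a\}$, then $g(S)\leq|\bar S\setminus\cp|$.
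\end{enumerate}
\end{lemma}

\begin{proof}
The chain rule gives
\begin{align}
H(W_S|A_n,Q_n)=|S|L+H(A_n|Q_n,W_S)-H(A_n|Q_n).
\end{align}
Summing over $n$ gives $\theta f(S)=N|S|+h(\bar S)-h([M])$. Substituting (\ref{gdef}) and using $N-1=N\theta$ yields the identity in part 1. Since $f$ is submodular, $g$ is supermodular.

For part 2, Lemma~\ref{recursion} with $S=[M]$ gives
\begin{align}
D\geq P+\frac{M-P-\theta g(\cp)}{N}=D_0+\frac{\theta}{N}\big(1-g(\cp)\big).
\end{align}

For part 3, let $J=\bar S\setminus\cp$. This set lies in the demand of type 4, so Lemma~\ref{recursion} gives $h(J)\geq|J|$. Applying the lemma to $\bar S$ and $\cp$, we obtain $h(\bar S)\geq|\bar S|-|J|+\frac{|J|}{N}=|\bar S|-\theta|J|$.
\end{proof}

\subsection{Recovering the Matroid}

Let $Z=G\cup\{b,c,c_1,c_2\}$. After conditioning on these messages and on the loop, the uncertainty left by one answer reproduces the matroid.

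\begin{lemma}[Matroid Recovery]\label{recovery}
For $S\subseteq E_0$, let
\begin{align}
f_0(S)=\frac{1}{\theta L}\sum_{n=1}^N H\big(W_S\,\big|\,A_n,Q_n,W_{Z\cup\{\ell\}}\big).
\end{align}
Then $\big|f_0(S)-N|S|-r(S)\big|\leq 4NP^2(D-D_0)$ for every $S\subseteq E_0$.
\end{lemma}

\begin{proof}
For $S\subseteq E$, write $\gamma(S)=g(Z\cup S)$. This function is supermodular. We bound it in three steps.

\textit{Step 1: an upper bound on all sets.} Choose a basis $B$ with $|B\cap S|=r(S)$. The complement of $Z\cup S$ is $K\cup V\cup\{a\}\cup(E\setminus S)$. The demand of type 3 with basis $B$ covers all of it except $B\setminus S$. By part 3 of Lemma~\ref{bounds},
\begin{align}
\gamma(S)\leq d-r(S),\qquad S\subseteq E. \label{upper}
\end{align}

\textit{Step 2: a lower bound on the sets $U$.} Let $U\subseteq E$ have size $d$ and rank $d-1$. The two demands of type 1 with this $U$ have union $Z\cup U$ and intersection $S_0=G\cup\{b,c\}\cup U$. Choose an independent set $I\subseteq U$ of size $d-1$. The demand of type 2 with this $I$ covers all of $\bar S_0$ except $a$, so $g(S_0)\leq 1$ by part 3 of Lemma~\ref{bounds}. Supermodularity and part 2 of that lemma give
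\begin{align}
\gamma(U)\geq 2(1-\epsilon)-g(S_0)\geq 1-2\epsilon. \label{lowerU}
\end{align}

\textit{Step 3: a lower bound on the subsets of $E_0$.} Let $S\subseteq E_0$, let $J$ be a maximal independent subset of $S$, and extend $J$ to a basis $B$ of $E$. Put $t=|B\setminus J|=d-r(S)$. The coloop lies in $B\setminus J$, so $t\geq 1$. Let $X=(S\setminus J)\cup\{\ell\}$, and fix $z\in X$. Then $z$ is in the closure of $J$, and $z\notin B$. Hence, for each $k\in B\setminus J$, the set
\begin{align}
U_k=(B\setminus\{k\})\cup\{z\}
\end{align}
has size $d$ and rank $d-1$. Intersect these $t$ sets one at a time. At each step, the union of the two sets being intersected is $B\cup\{z\}$, and $\gamma(B\cup\{z\})\leq 0$ by (\ref{upper}). Their final intersection is $J\cup\{z\}$. Thus, supermodularity and (\ref{lowerU}) give
\begin{align}
\gamma(J\cup\{z\})\geq t(1-2\epsilon).
\end{align}
Next, take the union of the sets $J\cup\{z\}$, $z\in X$, one at a time. At each step the intersection is $J$, and $\gamma(J)\leq t$ by (\ref{upper}). Therefore,
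\begin{align}
\gamma(S\cup\{\ell\})\geq|X|\,t(1-2\epsilon)-(|X|-1)t=t-2|X|t\epsilon\geq d-r(S)-2P^2\epsilon. \label{lower}
\end{align}

By part 1 of Lemma~\ref{bounds},
\begin{align}
f_0(S)=f(S\cup Z\cup\{\ell\})-f(Z\cup\{\ell\})=N|S|+\gamma(\{\ell\})-\gamma(S\cup\{\ell\}).
\end{align}
By (\ref{upper}) and (\ref{lower}), both $d-\gamma(\{\ell\})$ and $d-r(S)-\gamma(S\cup\{\ell\})$ lie in $[0,2P^2\epsilon]$. Their difference is therefore at most $2P^2\epsilon\leq 4NP^2(D-D_0)$ in absolute value.
\end{proof}

It remains to remove the modular term. The function $f_0$ is a nonnegative combination of conditional entropy functions, so it is almost entropic. By (F1), so is $f_0^{\rm ti}$. The function $r-r^{\rm ti}$ on $E_0$ is modular and nonnegative, and hence
\begin{align}
f_1=f_0^{\rm ti}+(r-r^{\rm ti})
\end{align}
is almost entropic. The map (\ref{tight}) is linear and sends modular functions to zero. Thus, $f_1-r=\eta^{\rm ti}$, where $\eta(S)=f_0(S)-N|S|-r(S)$. By (\ref{tight}) and Lemma~\ref{recovery},
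\begin{align}
\dist(r)\leq\max_{S\subseteq E_0}|\eta^{\rm ti}(S)|\leq(2|E_0|+1)\cdot 4NP^2(D-D_0)\leq 8NP^3(D-D_0).
\end{align}
Taking the infimum over all schemes proves the lower bound in (\ref{main}), and completes the proofs of Theorems~\ref{thm1} and~\ref{thm2}.

We note that the reliability constraint was used only through Lemma~\ref{recursion}, of which (\ref{known}) is also a consequence. If a vanishing probability of error is allowed, Fano's inequality changes that lemma by an additive $o(1)$. The proof uses finitely many instances of the lemma, so the theorems and corollaries hold for vanishing error as well.

\section{Conclusions}

We studied MPIR from replicated, non-colluding databases when the demand lies in a given family of subsets. For every matroid, we constructed a family whose capacity meets the known upper bound exactly when the matroid is almost entropic, and we bounded the excess download in both directions by the distance to the entropy region. Consequently, the known bound can be strict, linear and group schemes can be suboptimal, and equality with the bound is undecidable. All of this occurs with two databases, independent messages of equal size, and demands of equal size.

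Our families are highly asymmetric and have $P>\frac{M}{2}$. It remains open whether nonlinear schemes help for the complete family in the unsolved range of \cite{BU}, and whether the problem is decidable when $P$ is bounded.

\end{document}
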